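\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\ind}{\mathbb I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\large\bf Continuity and Critical Exponents of the Melting Transition\\
in the Peyrard--Bishop--Dauxois Model of DNA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peyrard--Bishop--Dauxois model describes DNA as a chain of Morse oscillators
whose coupling weakens as the strands separate. Its melting transition has been
reported to be of first order on numerical grounds, and to be continuous on
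heuristic grounds. We settle the question for all values of the parameters,
with the following results.
\begin{description}
\item \textit{No First-Order Transition}: For every stationary ergodic base
sequence, the free energy is continuously differentiable. There is no latent
heat, and the melting curve has no jump at any temperature. No independence or
mixing of the sequence is assumed.
\item \textit{Smoothing}: Near a melting point $\beta_c$, the excess free energy
is $O(|\beta-\beta_c|^r)$ for every $r<4/3$, whatever the law of the sequence.
\item \textit{Critical Exponents}: For the homogeneous chain, the excess free
energy, the fraction of bound pairs and the mean strand separation are
comparable to the powers $2$, $1$ and $-1$ of the distance to the critical curve.
\item \textit{A Singular Limit}: A jump appears in the limit where the range of
the stacking interaction becomes infinite. Thus the continuous transition can be
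arbitrarily abrupt.
\end{description}
\end{abstract}

\section{Introduction and Main Results}

Let $\omega=\{\omega_n:n\in\mathbb Z\}$ be a stationary ergodic sequence of
letters from a finite alphabet. To each letter are attached constants
$D,a,k,\alpha>0$ and $\rho\ge0$, and we write $D_n,a_n,\dots$ for those of
$\omega_n$. Constants that depend on pairs of adjacent bases are covered by
enlarging the alphabet. A one-letter alphabet gives the \emph{homogeneous} chain.

In the Peyrard--Bishop--Dauxois (PBD) model \cite{PB,DPB,CG}, the state of the
$n$th base pair is its stretching $y_n\in\R$. Up to a constant, the energy is
$\sum_n[U_n(y_n)+W_n(y_{n-1},y_n)]$, where
\begin{gather*}
U_n(y)=D_n\bigl(e^{-2a_ny}-2e^{-a_ny}\bigr),\qquad
W_n(y,y')=\tfrac12k_n(y-y')^2+S_n(y,y'),\\
S_n(y,y')=\tfrac12k_n\rho_n\,e^{-\alpha_n(y+y')}(y-y')^2 .
\end{gather*}
The Morse potential $U_n$ models the hydrogen bonds. The \emph{stacking} term
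$S_n$ makes the closed molecule stiffer than the open one.

To count bound pairs, fix a $C^1$ function $\varphi\colon\R\to[0,1]$ that equals
$1$ on $(-\infty,0]$ and vanishes for large $y$. Let
$\theta=(\beta,h)\in(0,\infty)\times\R$, where $\beta$ is the inverse temperature
and $h$ is a field conjugate to $\varphi$. The physical model is $h=0$. Write
$g_n$ for the centered Gaussian density of variance $1/(\beta k_n)$, and set
\[
v_n(y)=e^{-\beta U_n(y)+h\varphi(y)},\qquad
t_n(y,y')=g_n(y-y')\,e^{-\beta S_n(y,y')} .
\]
The Morse potential does not confine, so the ends of the chain must be held. A
\emph{clamp} is a measurable function $b\ge0$ that is bounded away from zero on
some interval and satisfies $\sup_y b(y)e^{Ay^2}<\infty$ for every $A$. The
partition function is
\[
Z_{i,j}(b,b')=\int b(y_i)\,b'(y_j)\prod_{n=i}^jv_n(y_n)
\prod_{n=i+1}^jt_n(y_{n-1},y_n)\;dy_i\cdots dy_j .
\]
We take $b_0(y)=e^{-y^4}$ and $Z_N=Z_{0,N}(b_0,b_0)$, and write $\Pp_N$ and $\E_N$
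for the corresponding Gibbs measure and expectation. The \emph{excess free energy} is
\begin{equation}\label{e:F}
F(\theta)=\lim_{N\to\infty}\frac1N\log Z_N .
\end{equation}
The free energy per base pair differs from $-F/\beta$ by that of the separated
strands, which is analytic in $\beta$. The molecule is \emph{bound} when $F>0$
and \emph{melted} when $F=0$. A \emph{first-order transition} is a point at which
$F$ is not differentiable.

\subsection{The Order of the Transition}

\begin{theorem}\label{t:main}
{\em (No First-Order Transition)}
For every stationary ergodic sequence and all values of the constants, the
following hold:
\begin{enumerate}
\item {\em (Two phases)} The limit \eqref{e:F} exists a.s., is deterministic and
nonnegative, and is the same for all clamps. We have $F(\beta,0)=0$ for small
$\beta$ and $F(\beta,0)>0$ for large $\beta$.
\item {\em (Continuity)} $F$ is continuously differentiable. The mean energy per
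base pair and the fraction of bound pairs,
\[
m(\theta)=\lim_{N\to\infty}\frac1N\sum_{n=0}^N\E_N[\varphi(y_n)]=\partial_hF(\theta),
\]
exist and are continuous in $\theta$.
\item {\em (Smoothing)} For each $q\in(0,1/4)$ we have $|\nabla F|\le CF^q$ on
compact sets. In particular, if $F(\theta_c)=0$, then
$F(\theta)=O(|\theta-\theta_c|^r)$ for every $r<4/3$.
\end{enumerate}
\end{theorem}

\proof
Part 1 is contained in Proposition~\ref{t:free}, which also shows that
$F-\frac12\log\beta$ is convex. Let $\mathcal D$ be the set of points at which $F$
is differentiable. We use three facts about finite convex functions on an open
set \cite[Theorems 25.5--25.7]{Rock}. Such a function is differentiable at every
point where its gradient has a limit along its set of differentiability. If it is
differentiable everywhere, then it is $C^1$. If it is a pointwise limit of
differentiable convex functions, then their gradients converge to its gradient
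wherever the latter exists.

Proposition~\ref{t:smooth} gives $|\nabla F|\le CF^q$ on $\mathcal D$, so $F$ is
differentiable wherever it vanishes. Proposition~\ref{t:bound} covers the points
where $F>0$. This proves part 2. Part 3 follows, since $F^{1-q}$ is then locally
Lipschitz.
\qed

For the homogeneous chain the singularity can be determined. Set $h=0$, fix
$a,k,\alpha,\rho$, and regard $F$ as a function of $(\beta,D)$. When $F>0$, let
$\bar y$ be the mean of the limiting law of $y_n$ in the bulk of the chain.

\begin{theorem}\label{t:hom}
{\em (Critical Exponents)}
For the homogeneous chain there is a locally Lipschitz function
$D_c\colon(0,\infty)\to(0,\infty)$ such that $F>0$ if and only if $D>D_c(\beta)$.
As $\tau=D-D_c(\beta)\downarrow0$, locally uniformly in $\beta$,
\begin{equation}\label{e:exp}
F\asymp\tau^2,\qquad m\asymp\tau,\qquad \bar y\asymp\tau^{-1}.
\end{equation}
For every $D$ and every $\beta_c$ with $D_c(\beta_c)=D$, we have
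$F=O(|\beta-\beta_c|^2)$. For Lebesgue-almost every $D$, at each such $\beta_c$
the relations \eqref{e:exp} hold on the bound side with $|\beta-\beta_c|$ in place
of $\tau$.
\end{theorem}

The next result shows that the constants in these theorems cannot be uniform as
$\alpha\downarrow0$. Let $\EE$ denote expectation over $\omega$. Let $F_*(\beta)$
be the excess free energy at $h=0$ of the model with stiffnesses $k_n(1+\rho_n)$
and no stacking term.

\begin{proposition}\label{t:limit}
{\em (Singular Limit)}
Suppose that $\alpha_n\equiv\alpha$ and
$\kappa=\frac12\EE\log(1+\rho_0)>0$. Then
\[
\lim_{\alpha\downarrow0}F(\beta,0)=\max\{F_*(\beta)-\kappa,\,0\}.
\]
There is exactly one $\beta_*$ with $F_*(\beta_*)=\kappa$, and at $\beta_*$ the
derivative of the limit jumps by at least $\kappa/\beta_*$.
\end{proposition}

\subsection{Earlier Work}

The stacking term was introduced in \cite{DPB} to account for the sharpness of
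observed melting curves. Transfer-integral computations led Dauxois and Peyrard
\cite{DP}, and Theodorakopoulos, Dauxois and Peyrard \cite{TDP}, to report a
first-order transition for small $\alpha$, with a finite melting entropy and a
jump in the fraction of bound pairs. Cule and Hwa \cite{CH} interpreted stacking
as an entropic barrier, and argued that the transition is sharp but continuous.
For random sequences they found melting in several steps, which they attributed to
the finite length of the chain. A renormalization-group analysis of the
homogeneous chain \cite{RSM} also predicts a continuous transition with a narrow
critical region. To our knowledge, neither answer had been proved for $\rho>0$.
Our results confirm the continuous picture of \cite{CH,RSM}.

The rigorous literature concerns pinning and wetting models, in which the
interaction acts only at contacts and the excursions between contacts are free.
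In the homogeneous case the exponent $2$ comes from the $n^{-3/2}$ law of
excursion lengths \cite{Fisher,CGZ,Gia}. For independent disorder, Giacomin and
Toninelli \cite{GT1} proved a quadratic smoothing inequality, related in spirit to
the rounding theorem of Aizenman and Wehr \cite{AW}. They also proved smoothness in
the localized phase \cite{GT2}. In the PBD model the law of the increments depends
on the height at all heights, and the temperature enters both the potential and the
increments, so these theorems do not apply.

The smoothing argument of \cite{GT1} uses rare stretches of the environment that
imitate a change of parameter. A general ergodic sequence need not contain such
stretches. Our substitute is Proposition~\ref{t:occ}, which applies Jensen's
inequality along the sites where the chain is likely to be bound. It uses nothing
about the sequence except that the free energy exists. The argument in the bound
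phase adapts the two-replica coupling of \cite{GT2}, together with the splitting
technique of Nummelin \cite{Num}.

We do not claim that the exponent $4/3$ is optimal. Nor do we prove that the
melting temperature is unique: the theorems apply at every melting point.

\medskip
\noindent{\bf Notation.}
Let $2\gamma$ be the smallest of the numbers $a,\alpha$ over the alphabet, and set
\[
w(y)=\min(1,e^{-\gamma y}),\qquad y^-=\max(-y,0).
\]
The positive constants $c,C$ may change from line to line. They do not depend on
$\omega$ or $N$, and they are locally uniform in $\theta$ and in the depths $D$.
Other dependence is shown by a subscript.

\section{Structural Estimates}

\subsection{Excursions and the Free Energy}

We have $t_n(y,y')\le g_n(y-y')$ and $\log v_n\le Cw$. For $y,y'\ge-B$ we have
$|y-y'|\le y+y'+2B$, and therefore
\begin{equation}\label{e:basic}
S_n(y,y')\le C_Be^{-\gamma(y+y')},\qquad |\log v_n(y)|\le C_Be^{-2\gamma y},
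\qquad y,y'\ge-B .
\end{equation}
The following two results are proved in the Appendix.

\begin{lemma}\label{t:exc}
{\em (Excursions)}
Let $I=[M,M+1]$ with $M\ge-B$. For $i<j$ and $y_i,y_j\in I$,
\[
\int_{(M+1,\infty)^{j-i-1}}\ \prod_{n=i+1}^{j-1}v_n(y_n)
\prod_{n=i+1}^jt_n(y_{n-1},y_n)\;dy_{i+1}\cdots dy_{j-1}\ \ge\ c_B\,(j-i)^{-3/2}.
\]
\end{lemma}

Define the kernels $K_n(y,y')=t_n(y,y')v_n(y')$, and let
$z_\ell=\sup_y(K_1\cdots K_\ell1)(y)$.

\begin{proposition}\label{t:free}
{\em (Free Energy)}
\begin{itemize}
\item[\rm(i)] For all clamps $b,b'$, the sequence $N^{-1}\log Z_{0,N}(b,b')$
converges a.s.\ to the same constant $F\ge0$. The function $F-\frac12\log\beta$ is
convex in $\theta$.
\item[\rm(ii)] $\ell^{-1}\log z_\ell\to F$ a.s.\ and in $L_1$.
\item[\rm(iii)] Let $h=0$, and multiply all depths by $\lambda>0$. For $\beta$
bounded above, $F=0$ once $\beta\lambda$ is small enough. For $\beta$ bounded away
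from zero, $F\ge c\beta\lambda-C$.
\end{itemize}
\end{proposition}

\subsection{Virial Identities}

The energy is unbounded, and it does not vanish far from the well. We use
integration by parts to replace it by a localized quantity.

For a site function $O=\{O_n(y_n)\}$, write
$\av O_N=N^{-1}\sum_{n=0}^N\E_N[O_n]$. For a bond function
$O=\{O_n(y_{n-1},y_n)\}$, use the same notation with the sum over $1\le n\le N$.
The notation extends to sums of the two by linearity. Put
\[
\av O=\limsup_{N\to\infty}\av O_N,\qquad \sigma=\av w\le1 .
\]
Statements about these quantities hold a.s.\ for each fixed $\theta$. Define
\[
G=-U+\frac12\,yU'-\frac h{2\beta}\,y\varphi'-\frac\alpha2\,(y+y')S .
\]

\begin{proposition}\label{t:vir}
The following hold:
\begin{itemize}
\item[\rm(i)] $\av{\ind\{y<-B\}}\le C\sigma e^{-\gamma B}$ for $B\ge1$.
\item[\rm(ii)] $N^{-1}\partial_\beta\log Z_N=\av G_N+o(1)$, and
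$\av{|G|}\le C\sigma$. Hence $|\nabla F|\le C\sigma$ on $\mathcal D$.
\item[\rm(iii)] For each $\epsilon>0$, truncating the site and bond parts of $G$
at a suitable level $C_\epsilon$ gives a bounded $G^\epsilon$ with
$\av{|G-G^\epsilon|}\le C\epsilon$.
\item[\rm(iv)] $F\le\liminf_N\av{\log v}_N$, and
$\av{\ind\{|y-y'|>R\}}\le CR^{-2}(\sigma+e^{-cR^2})$ for $R\ge1$.
\end{itemize}
\end{proposition}

\proof
Let $\xi$ be a $C^1$ function such that $\xi$ and $\xi'$ have polynomial growth.
Integrate $\E_N[\xi'(y_n)]$ by parts and sum over $n$. This gives
\begin{equation}\label{e:vir}
\begin{split}
\av{\xi'}_N={}&\av{\xi\,(\beta U'-h\varphi')}_N
+\beta\Bigl\langle 2W\,\frac{\xi(y)-\xi(y')}{y-y'}
-\alpha\bigl(\xi(y)+\xi(y')\bigr)S\Bigr\rangle_N\\
&+\frac4N\,\E_N\bigl[\xi(y_0)y_0^3+\xi(y_N)y_N^3\bigr].
\end{split}
\end{equation}
All terms are integrable, because the Gibbs density has Gaussian tails and $v_n$
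decays doubly exponentially at $-\infty$. By Jensen's inequality and
Proposition~\ref{t:free}(i),
\[
\tfrac12\E_N[y_0^4+y_N^4]\le\log Z_{0,N}(\sqrt{b_0},\sqrt{b_0})-\log Z_N=o(N).
\]
So the last term of \eqref{e:vir} is $o(1)$ when $\xi=1$ or $\xi=y$.

Take $\xi=1$. Since $U'$ has the sign of $y$, we obtain
\[
\beta\av{|U'|\ind\{y<0\}}_N+2\beta\av{\alpha S}_N
=\beta\av{U'\ind\{y>0\}}_N-h\av{\varphi'}_N+o(1)\le C\av w_N+o(1).
\]
For $y\le-1$ we have $|U'(y)|\ge ce^{\gamma|y|}$. This proves (i), and also
$\av{y^-}\le C\sigma$.

Take $\xi=-(y^-)^2$. This function is nonpositive and nondecreasing, and
$\xi\varphi'=0$. Every term on the right of \eqref{e:vir} is therefore
nonnegative, and
\begin{equation}\label{e:neg}
\bigl\langle (y^-)^2|U'|+\bigl((y^-)^2+(y'^-)^2\bigr)S\bigr\rangle
\le C\av{y^-}\le C\sigma .
\end{equation}

Take $\xi=y$. Since
$N^{-1}\partial_\beta\log Z_N=(2\beta)^{-1}-\av U_N-\av W_N$, we obtain the
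identity in (ii).

For each $\epsilon>0$, the site part of $G$ is bounded in modulus by
$C_\epsilon w+\epsilon(y^-)^2|U'|$. The bond part is bounded by
\[
C_\epsilon\bigl(w(y)+w(y')\bigr)+\epsilon x^2S,\qquad x=\max(y^-,y'^-).
\]
To check this, fix $B$ large in terms of $\epsilon$. If $x\le B$, argue as for
\eqref{e:basic}. If $x>B$ and $|y+y'|\le2x$, then $|y+y'|S\le2x^2S/B$. If $x>B$
and $y+y'>2x$, then $|y-y'|\le2(y+y')$, so $(y+y')S$ is bounded, while
$w(y)+w(y')\ge1$. Together with \eqref{e:neg} and $\varphi\le Cw$, these bounds
give (ii) and (iii).

For (iv), let $\mathsf Q$ be the law of the random walk with increments $g_n$ and
initial density proportional to $b_0$. Since $S\ge0$, the relative entropy
satisfies
\[
0\le H(\Pp_N\|\mathsf Q)\le C+N\av{\log v}_N-\log Z_N .
\]
This gives the first assertion, and also $H(\Pp_N\|\mathsf Q)\le N(C\sigma+o(1))$.
Let $X=cR^2\sum_n\ind\{|y_n-y_{n-1}|>R\}$ with $c$ small. Then
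$\log\mathsf Q(e^X)\le CNe^{-cR^2}$. The entropy inequality
$\E_N[X]\le H(\Pp_N\|\mathsf Q)+\log\mathsf Q(e^X)$ completes the proof.
\qed

\section{Smoothing for Ergodic Sequences}

When $F$ is small, a long bound stretch has little advantage over an excursion of
the same length. But each bond lies under at most one excursion. We now show that
these two facts limit how often the chain can visit a given height.

Fix $I=[M,M+1]$ with $M\ge-B$. For $0<n<N$ define
\[
l_n=Z_{0,n}(b_0,\ind_I),\qquad r_n=Z_{n,N}(\ind_I,b_0),\qquad p_n=\frac{l_nr_n}{Z_N}.
\]

\begin{proposition}\label{t:occ}
{\em (Occupation Bound)}
With a constant that does not depend on $M$,
\[
\limsup_{N\to\infty}\frac1N\sum_{0<n<N}\min(p_n,1)\le C_BF^{1/4}.
\]
\end{proposition}

\proof
Let $E_{ij}$ be the event that $y_i,y_j\in I$ and $y_n>M+1$ for all $i<n<j$. For
fixed $n$, the events $E_{ij}$ with $i<n\le j$ are disjoint. Summing over $n$ gives
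$\sum_{i<j}(j-i)\Pp_N(E_{ij})\le N$. By Lemma~\ref{t:exc},
\[
\Pp_N(E_{ij})\ge c_B(j-i)^{-3/2}\,\frac{l_ir_j}{Z_N}
=c_B(j-i)^{-3/2}\,p_j\,e^{-(u_j-u_i)},\qquad u_n=\log l_n .
\]
Hence
\begin{equation}\label{e:key}
\sum_{0<i<j<N}(j-i)^{-1/2}\,p_j\,e^{-(u_j-u_i)}\le C_BN .
\end{equation}
Proposition~\ref{t:free}(i) gives $\max_{0<n<N}|u_n-nF|=o(N)$.

Fix $\zeta\in(0,1)$, and let $n_1<\dots<n_L$ be the indices with $p_n\ge\zeta$. Put
$\nu=\limsup_NL/N$. We claim that
\begin{equation}\label{e:nu}
\nu\le C_B\,\zeta^{-1/2}F^{1/4}.
\end{equation}
We may suppose that $\nu>0$, and pass to a subsequence along which $L/N\to\nu$. For
each fixed $d\ge1$, telescoping gives
\[
\sum_{s=1}^{L-d}(n_{s+d}-n_s)\le dN,\qquad
\sum_{s=1}^{L-d}(u_{n_{s+d}}-u_{n_s})\le dNF+o(N).
\]
The function $(x,u)\mapsto x^{-1/2}e^{-u}$ is convex, and it decreases in each
variable. By Jensen's inequality, the pairs $(i,j)=(n_s,n_{s+d})$ contribute at
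least
\[
\zeta N\bigl[\nu\,(d/\nu)^{-1/2}e^{-dF/\nu}-o(1)\bigr]
\]
to the left side of \eqref{e:key}. Different values of $d$ give different pairs.
Sum over $d\le d_0$, let $N\to\infty$, and then let $d_0\to\infty$. We obtain
\[
\zeta\,\nu^{3/2}\sum_{d\ge1}d^{-1/2}e^{-dF/\nu}\le C_B .
\]
This is impossible if $F=0$. If $0<F\le\nu$, the series is at least
$c(\nu/F)^{1/2}$, and \eqref{e:nu} follows. If $F>\nu$, then
$\nu\le\min(1,F)\le F^{1/4}$. So \eqref{e:nu} holds in all cases.

Finally, $\min(p_n,1)=\int_0^1\ind\{p_n\ge\zeta\}\,d\zeta$. Integrate
\eqref{e:nu} over $\zeta$ and apply Fatou's lemma.
\qed

\begin{proposition}\label{t:smooth}
For $0<q<1/4$ we have $\sigma\le C_qF^q$. Consequently $|\nabla F|\le C_qF^q$ on
$\mathcal D$.
\end{proposition}

\proof
Fix an integer $B\ge1$ and a number $R\ge1$. Call a site $0<n<N$ \emph{regular} if
$y_{n-1},y_n,y_{n+1}\ge-B$ and $|y_{n\pm1}-y_n|\le R$. If $y\in I$, $y'\ge-B$ and
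$|y-y'|\le R$, then \eqref{e:basic} gives
\[
t_n(y',y)\le C_Be^{CR}\inf_{x\in I}t_n(y',x).
\]
Also, $v_n$ lies between $c_B$ and $C$ on $I$. Applying these bounds on both sides
of the site $n$, we find
\[
\Pp_N\{y_n\in I,\ n\text{ is regular}\}\le C_Be^{CR}\min(p_n,1).
\]
Multiply by $w(M)$ and sum over the integers $M\ge-B$. These weights are summable,
so Proposition~\ref{t:occ} may be applied term by term. The sites that are not
regular are controlled by Proposition~\ref{t:vir}(i) and (iv). Thus
\[
\sigma\le C_Be^{CR}F^{1/4}+C\sigma e^{-\gamma B}+CR^{-2}\bigl(\sigma+e^{-cR^2}\bigr).
\]
Fix $B$ and $R_0$ so large that, for $R\ge R_0$, the coefficients of $\sigma$ on
the right sum to at most $\frac12$. Then
\[
\sigma\le C\bigl(e^{CR}F^{1/4}+e^{-cR^2}\bigr),\qquad R\ge R_0 .
\]
If $F=0$, let $R\to\infty$. If $0<F<1$, take $R=R_0+\sqrt{c^{-1}\log(1/F)}$. If
$F\ge1$, use $\sigma\le1$. The last assertion follows from
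Proposition~\ref{t:vir}(ii).
\qed

\section{Regularity in the Bound Phase}

It remains to exclude a jump between two bound states. Throughout this section,
$\theta$ is a fixed point with $F(\theta)>0$.

\begin{lemma}\label{t:tight}
{\em (Tightness)}
For each $\delta>0$ there is an $M$ such that $\av{\ind\{|y|>M\}}\le\delta$ at
every parameter $\theta'$ in some neighborhood of $\theta$.
\end{lemma}

\proof
Negative values of $y$ are covered by Proposition~\ref{t:vir}(i). Let
$\eta=F(\theta)/2$, and define $z_\ell^M$ in the same way as $z_\ell$, with $v_n$
replaced by $v_ne^{\eta\ind\{y>M\}}$. These operator norms are submultiplicative.
Jensen's inequality and the subadditive ergodic theorem \cite{King} give, for every
$\ell$,
\begin{equation}\label{e:tight}
\eta\,\av{\ind\{y>M\}}\le\ell^{-1}\EE\log z_\ell^M(\theta')-F(\theta').
\end{equation}
For fixed $\ell$ we have
$\limsup_{M\to\infty}z_\ell^M\le\max(z_\ell,e^{\eta\ell})$. Indeed, since
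$K_n\le Cg_n$, the paths that move by more than $M/4$ contribute $o(1)$, uniformly
in the starting point. Among the other paths, those starting below $M/2$ never
collect the reward $\eta$. Those starting above $M/2$ stay above $M/4$, where
$v_n=1+o(1)$.

By Proposition~\ref{t:free}(ii),
$\ell^{-1}\EE\max(\log z_\ell,\eta\ell)\to F(\theta)$. So at $\theta'=\theta$ the
right side of \eqref{e:tight} can be made arbitrarily small, by choosing first
$\ell$ and then $M$. It is continuous in $\theta'$, because
$\sup_y\int|\nabla_\theta K_n(y,y')|\,dy'$ is locally bounded.
\qed

\begin{lemma}\label{t:swap}
{\em (Coupling)}
Let $\Pp$ and $\Pp'$ be laws of $(y_0,\dots,y_\ell)$, each with a density of the form
$f_0(y_0)f_\ell(y_\ell)\prod v_n\prod t_n$. Suppose that the letters and parameters
are the same, while the end functions may differ. Let $\Sigma$ be a sum of one
function for each site and one for each bond, all bounded by $1$. Let
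$X=\#\{n:|y_n|>M\}$. Then
\[
|\E[\Sigma]-\E'[\Sigma]|\le C\bigl(\E[X]+\E'[X]\bigr)+C_M .
\]
\end{lemma}

\proof
We have $c_M\le t_n\le C$ on $[-M,M]^2$. Given a configuration, mark each bond $n$
with both ends in $[-M,M]$ independently, with probability
$c_M/t_n(y_{n-1},y_n)$. In the joint density of the configuration and the marks, a
marked bond carries the factor $c_M\ind\{|y_{n-1}|\le M\}\ind\{|y_n|\le M\}$. So the
density factorizes across that bond.

Take independent marked samples from $\Pp$ and $\Pp'$. Let $i\le j$ be the first
and last bonds that are marked in both samples. Exchange between the two samples
the values $y_i,\dots,y_{j-1}$ and the marks of the bonds joining these sites. If
no bond is marked in both, do nothing. This map is an involution that preserves
$i$, $j$ and the product law. Hence the terms of $\Sigma$ that involve only
exchanged sites contribute nothing to $\E[\Sigma]-\E'[\Sigma]$.

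It remains to count the bonds before $i$ and after $j$, or all bonds if $i$ is
undefined. The expected number of bonds with an end outside $[-M,M]$ in some sample
is at most $2\E[X]+2\E'[X]$. Given the two configurations, each of the other bonds
is marked in both samples independently, with probability at least $(c_M/C)^2$.
The expected number of these that are passed from either end before reaching a
common mark is therefore at most $C_M$.
\qed

\begin{proposition}\label{t:bound}
$\nabla F(\theta')$ has a limit as $\theta'\to\theta$ in $\mathcal D$.
\end{proposition}

\proof
Fix $\epsilon,\delta>0$, let $O$ be either $\varphi$ or $G^\epsilon$, and take $M$
from Lemma~\ref{t:tight}. At the parameter $\theta'$, apply Lemma~\ref{t:swap} to
each window $[i,i+\ell]\subset[0,N]$. Compare the marginal of $\Pp_N$ on the window
with the Gibbs measure of the window with clamps $b_0$. Averaging over $i$ and
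using the ergodic theorem, we obtain, for $\theta'$ near $\theta$,
\[
\limsup_{N\to\infty}\bigl|\av O_N-\EE\av O_\ell\bigr|
\le C_\epsilon\Bigl(\delta+\EE\av{\ind\{|y|>M\}}_\ell+\frac{C_M}\ell\Bigr).
\]
By Lemma~\ref{t:tight} and Fatou's lemma, we can choose $\ell$ so that the bracket
is less than $4\delta$ at $\theta'=\theta$. For this fixed $\ell$, the
finite-volume averages are continuous in $\theta'$.

In view of Proposition~\ref{t:vir}(ii) and (iii), the oscillation of $\nabla F$
over $\mathcal D$ in a small enough neighborhood of $\theta$ is at most
$C_\epsilon\delta+C\epsilon$. Let $\delta\to0$, and then $\epsilon\to0$.
\qed

\section{Spectral Theory of the Homogeneous Chain}

In this section $h=0$, and we drop the index $n$. Consider the symmetric kernel
\[
T(y,y')=\sqrt{v(y)}\;t(y,y')\sqrt{v(y')}
\]
on $L_2(\R)$, so that $Z_N=(b_0\sqrt v,\,T^Nb_0\sqrt v)$. By \eqref{e:basic} and
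the decay of $v$ at $-\infty$, $T$ differs from $\ind\{y,y'\ge0\}g(y-y')$ by a
Hilbert--Schmidt kernel. Its essential spectrum therefore lies in $[-1,1]$.

Suppose that $F>0$. Then $\|T\|>1$. Since the kernel is strictly positive,
$\|T\|$ is a simple eigenvalue that strictly dominates the rest of the spectrum.
It equals $e^F$, and it has a bounded eigenfunction $\psi>0$ with $\int\psi^2=1$.
The kernel
\[
\check P(y,y')=e^{-F}\,T(y,y')\,\psi(y')/\psi(y)
\]
is a transition density with invariant law $\pi(dy)=\psi(y)^2dy$. For bounded site
functions, $\av O_N\to\pi(O)$. Thus $\sigma=\pi(w)$, $m=\pi(\varphi)$ and
$\bar y=\int y\,\pi(dy)$. First-order perturbation theory gives
\begin{equation}\label{e:HF}
D\,\partial_DF=-\beta\,\pi(U).
\end{equation}

\begin{proposition}\label{t:psi}
{\em (Bounds on the Eigenfunction)}
Let $p=\sqrt{2\beta kF}$. If $F>0$ is small enough, then:
\begin{itemize}
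\item[\rm(i)] $\psi\le CF^{1/4}\sqrt v$ on $\R$;
\item[\rm(ii)] $\psi(y)\le CF^{1/4}e^{-py}$ for $y\ge0$;
\item[\rm(iii)] $\psi\ge c_BF^{1/4}$ on $[-B,B]$, for each $B$.
\end{itemize}
\end{proposition}

\proof
Put $f=\sqrt v\,\psi$. The eigenvalue equation reads
\begin{equation}\label{e:eig}
e^Ff(y)=v(y)\int t(y,y')f(y')\,dy'\le v(y)\,(g*f)(y).
\end{equation}
Let $I=[M,M+1]$ with $M\ge-B$, and consider the stationary chain with kernel
$\check P$. As in Proposition~\ref{t:occ}, disjointness gives
$\sum_{\ell\ge1}\ell\,\Pp(E_{0\ell})\le1$. Lemma~\ref{t:exc} gives
\[
\Pp(E_{0\ell})\ge c_B\,\ell^{-3/2}e^{-F\ell}\Bigl(\int_If\Bigr)^2 .
\]
Hence $\int_If\le C_BF^{1/4}$. Using \eqref{e:eig} to bound $f$ below $-B$, we
deduce that
\[
g*f\le C_BF^{1/4}+\|f\|_\infty\sup_{y<-B}v(y).
\]
For large $B$, this and \eqref{e:eig} give $\|f\|_\infty\le CF^{1/4}$, and then
$f\le CF^{1/4}v$. This is (i).

Next we construct a Lyapunov function. Let $s=1/(\beta k)$. For
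$0\le r\le\gamma/2$, define
\[
\chi_r(y)=\max\bigl(e^{-ry}-e^{-\gamma y},\,0\bigr)+\ind\{y\le1\}.
\]
For $y\ge2$ we have $v(y)\le1+Ce^{-2\gamma y}$ and
\[
(g*\chi_r)(y)\le e^{sr^2/2}e^{-ry}-e^{s\gamma^2/2}e^{-\gamma y}+Ce^{-cy^2}.
\]
So there is an $M_0\ge2$, independent of $r$, such that
\begin{equation}\label{e:drift}
v\,(g*\chi_r)\le e^{sr^2/2}\chi_r\qquad\text{on }(M_0,\infty).
\end{equation}
Moreover, $\chi_r\ge c$ on $(-\infty,M_0]$, and $\chi_0\ge c$ on $\R$.

Take $F$ so small that $p\le\gamma/2$, and note that $sp^2/2=F$. Let
$A=\sup_{y\le M_0}f(y)$ and $u=\max(f-c^{-1}A\chi_p,0)$. Then $u$ is bounded and
vanishes on $(-\infty,M_0]$. By \eqref{e:eig} and \eqref{e:drift}, it satisfies
$u\le Qu$, where
\[
Qu=e^{-F}\,\ind_{(M_0,\infty)}\,v\,(g*u).
\]
But \eqref{e:drift} with $r=0$ gives $Q^n\chi_0\le e^{-nF}\chi_0\to0$. Hence $u=0$,
and $\psi(y)\le CAe^{-py}$ for $y\ge0$. Since $A\le CF^{1/4}$, this proves (ii).

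By (i), $\pi\{y<0\}\le\frac12$ for small $F$. Normalization therefore forces
$\frac12\le CA^2/p$, that is, $A\ge cF^{1/4}$. Since $f\le CF^{1/4}v$, the supremum
defining $A$ is approached within a fixed compact set. From \eqref{e:eig} and
$\|f\|_\infty\le CF^{1/4}$ we then get $\int_{-B_1}^{B_1}f\ge cF^{1/4}$ for some
fixed $B_1$. The equality in \eqref{e:eig} now gives (iii).
\qed

\noindent{\sc Proof of Theorem~\ref{t:hom}.}
For small $F>0$, Proposition~\ref{t:psi} gives
\begin{equation}\label{e:scal}
\sigma\asymp m\asymp F^{1/2},\qquad \bar y\asymp F^{-1/2}.
\end{equation}
Here the upper bound on $\bar y$ comes from (ii). The lower bound comes from (i),
which shows that $\pi$ has density at most $CF^{1/2}$ and that
$\pi(y^-)\le CF^{1/2}$.

We claim that $-\pi(U)\asymp F^{1/2}$. The upper bound follows from $-U\le Cw$. For
the lower bound, note that
\[
\log\frac{\check P(y,y')}{g(y-y')}
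\le-F-\frac\beta2\bigl(U(y)+U(y')\bigr)+\log\psi(y')-\log\psi(y).
\]
The functions $U$ and $\log\psi$ are $\pi$-integrable, by (i) and (ii). Taking
expectations in the stationary chain gives
\[
-\beta\,\pi(U)\ge\int\pi(dy)\,H\bigl(\check P(y,\cdot)\,\|\,g(\,\cdot-y)\bigr).
\]
For $y\in[0,1]$, (i) and (iii) give $\check P(y,y')\le Cv(y')g(y-y')$. This is at
most $\frac12g(y-y')$ whenever $y'$ is below a fixed level. By Pinsker's
inequality, the relative entropy is at least $c$ for these $y$. Hence
$-\beta\pi(U)\ge c\,\pi([0,1])\ge cF^{1/2}$, as claimed.

The function $F$ is convex in $D$. By Proposition~\ref{t:free}(iii), it vanishes
for small $D$ and is positive for large $D$, locally uniformly in $\beta$. This
defines $D_c(\beta)$, and shows that it is locally bounded away from $0$ and
$\infty$. By \eqref{e:HF}, the claim, \eqref{e:scal} and
Proposition~\ref{t:vir}(ii),
\[
c\le\partial_D\sqrt F\le C,\qquad |\partial_\beta\sqrt F|\le C,
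\]
whenever $F>0$ is small. The same bounds hold locally when $F$ is bounded away from
zero, since convexity gives $D\,\partial_DF\ge F$.

Integrating in $D$ gives $\sqrt F\asymp\tau$, and \eqref{e:exp} follows from
\eqref{e:scal}. Integrating in $\beta$ gives
\[
c\bigl(D_c(\beta)-D_c(\beta')\bigr)\le\sqrt{F(\beta',D_c(\beta))}\le C|\beta-\beta'|.
\]
This proves the quadratic bound in $\beta$, and shows that $D_c$ is locally
Lipschitz.

Finally, a locally Lipschitz function of one variable maps the set where its
derivative vanishes or fails to exist onto a null set. For $D$ outside this null
set, $D_c'(\beta_c)$ exists and is nonzero at every solution of $D_c(\beta_c)=D$.
Then $|\tau|\asymp|\beta-\beta_c|$ near $\beta_c$.
\qed

\appendix
\section*{Appendix}

\section{Excursions and Boundary Conditions}

\noindent{\sc Proof of Lemma~\ref{t:exc}.}
For $j-i\le2$ the bound is immediate from \eqref{e:basic}. Otherwise put
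$x_n=y_n-M-1$, and restrict $x_{i+1}$ and $x_{j-1}$ to $[1,2]$. The first and last
bonds then have weight at least $c_B$.

On the other bonds, replace the Gaussian density of variance $s$ by the smaller
kernel
\[
q_s(x,x')=(2\pi s)^{-1/2}e^{-(x-x')^2/2s}\bigl(1-e^{-2xx'/s}\bigr),\qquad x,x'>0 .
\]
These kernels form the semigroup of Brownian motion killed at $0$. They satisfy
$q_s(x,x')\le Cxx's^{-3/2}$. They also satisfy $q_s(x,x')\ge cs^{-3/2}$ for
$x,x'\in[1,2]$ and $s$ bounded away from zero.

The product of these kernels therefore has total mass at least $c(j-i)^{-3/2}$.
Under the normalized product, $x_n$ has density at most
$Cx^2\min(n-i,j-n)^{-3/2}$, so $\sum_ne^{-\gamma x_n}$ has bounded mean. By
\eqref{e:basic}, the product of the remaining factors is at least
$\exp(-C_B\sum_ne^{-\gamma x_n})$. Jensen's inequality completes the proof.
\qed

\noindent{\sc Proof of Proposition~\ref{t:free}.}
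(i) Let $Z^\circ_{i,j}=Z_{i,j}(\ind_{[0,1]},\ind_{[0,1]})$. We have $t_n\ge c$ on
$[0,1]^2$. With Lemma~\ref{t:exc}, this gives
\begin{equation}\label{e:super}
Z^\circ_{i,l}\ge c\,Z^\circ_{i,j}Z^\circ_{j+1,l},\qquad
c\,(j-i+1)^{-3/2}\le Z^\circ_{i,j}\le C^{j-i+1}.
\end{equation}
By the subadditive ergodic theorem, $N^{-1}\log Z^\circ_{1,N}$ converges a.s.\ to
\[
F=\sup_\ell\ \ell^{-1}\EE\log(c\,Z^\circ_{1,\ell})\ \ge0 .
\]
A chain ending at any $y\in\R$ can be extended by one site in $[|y|,|y|+1]$ and then
one site in $[0,1]$. On both new bonds the sum of the two heights is nonnegative, so
the extension has weight at least $ce^{-Ay^2}$ for a fixed $A$. Thus
\begin{equation}\label{e:clamp}
Z_{i,j}(e^{-Ay^2},e^{-Ay^2})\le C\,Z^\circ_{i-2,j+2}.
\end{equation}
For any clamps, it follows that $Z_{0,N}(b,b')$ lies between constant multiples of
$Z^\circ_{1,N-1}$ and $Z^\circ_{-2,N+2}$. Convexity holds because
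$\log Z_N-\frac N2\log\beta$ is the logarithm of a Laplace transform in $\theta$.

(ii) We have $cZ^\circ_{0,\ell}\le z_\ell\le C^\ell$, so it is enough to show that
$\limsup\ell^{-1}\log z_\ell\le F$. Given $\epsilon>0$, choose $M$ such that
$v_n\le e^\epsilon$ on $(M,\infty)$. For large $\ell$, the paths with
$y_n<-\gamma^{-1}\log\ell$ for some $n\ge1$ contribute at most
$\ell C^\ell e^{-c\ell^2}\le1$.

Decompose the other paths according to the first and last indices $i\le j$ in
$[1,\ell]$ at which they are at most $M$. Outside $[i,j]$, use
$t_n\le g_n$ and $v_n\le e^\epsilon$. By \eqref{e:clamp},
\[
z_\ell\le1+e^{\epsilon\ell}
+C_\epsilon\,e^{\epsilon\ell+C\log^2\ell}\sum_{1\le i\le j\le\ell}Z^\circ_{i-2,j+2}.
\]
By \eqref{e:super}, each term of the sum is at most $C\ell^3Z^\circ_{-2,\ell+3}$.
The upper limit is therefore at most $F+\epsilon$.

(iii) Let $\bar v$ be the maximum of $v_n$ over the alphabet. To show that $F=0$, it
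suffices to show that each kernel $\sqrt{\bar v(y)}\,g_n(y-y')\sqrt{\bar v(y')}$ has
norm at most $1$ on $L_2(\R)$. Let $s$ be the variance of $g_n$. If $u$ is the
convolution of $u_0\in L_2$ with the Gaussian density of variance $s/2$, then
Plancherel's theorem gives $\|u_0\|_2^2\ge\|u\|_2^2+\frac s2\|u'\|_2^2$. So it is
enough to prove that
\begin{equation}\label{e:hardy}
\int(\bar v-1)\,u^2\le\frac s2\int(u')^2 .
\end{equation}
Let $\delta=\beta\lambda$ be small, and put $Y=C\log(1/\delta)$. Then
$\bar v\le\frac12$ on $(-\infty,-Y]$, and $\bar v-1\le C\delta w$ everywhere. For
$y\ge-Y$,
\[
u(y)^2\le2\int_{-Y-1}^{-Y}u^2+2(y+Y+1)\int(u')^2 .
\]
Hence the left side of \eqref{e:hardy} is at most
\[
\bigl(C\delta Y-\tfrac12\bigr)\int_{-Y-1}^{-Y}u^2+C\delta Y^2\int(u')^2 .
\]
Since $s$ is bounded below when $\beta$ is bounded above, \eqref{e:hardy} holds for
small $\delta$.

For the lower bound, restrict every $y_n$ to $[0,\min(1,\beta^{-1/2})]$. Each step
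then has weight at least $ce^{c\beta\lambda}$.
\qed

\section{The Limit of Infinite Stacking Range}

\noindent{\sc Proof of Proposition~\ref{t:limit}.}
At $\alpha=0$, the weight $t_n$ equals $(1+\rho_n)^{-1/2}$ times the Gaussian density
of variance $1/(\beta k_n(1+\rho_n))$. So at $\alpha=0$ both $Z^\circ_{1,\ell}$ and
$z_\ell$ have exponential growth rate $F_*-\kappa$.

The constant in the first inequality of \eqref{e:super} does not depend on
$\alpha$. For $\alpha>0$ and every $\ell$, we therefore have
\[
\ell^{-1}\EE\log(c\,Z^\circ_{1,\ell})\le F\le\ell^{-1}\EE\log z_\ell .
\]
Let $\alpha\downarrow0$ with $\ell$ fixed. By dominated convergence,
$Z^\circ_{1,\ell}$ tends to its value at $\alpha=0$. Also,
\[
\limsup_{\alpha\downarrow0}z_\ell\le\max\bigl(1,\,z_\ell|_{\alpha=0}\bigr).
\]
To see this, take starting points that nearly attain the supremum defining
$z_\ell$, and pass to a subsequence. If they converge, use dominated convergence. If
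they tend to $+\infty$, use $t_n\le g_n$ and $v_n\to1$. If they tend to $-\infty$,
use $K_11\le g_1*v_1\to0$. Letting $\ell\to\infty$, and recalling that $F\ge0$, we
obtain the stated limit.

In the model that defines $F_*$ we have $S=0$. Since $yU'\ge0$, it follows that
$G\ge-U$. Proposition~\ref{t:vir}(ii) and (iv) then give
$\beta F_*'(\beta)\ge F_*(\beta)$. By Theorem~\ref{t:main} and
Proposition~\ref{t:free}(iii), $F_*$ is $C^1$, vanishes for small $\beta$, and tends
to infinity with $\beta$. It therefore crosses the level $\kappa$ exactly once, with
slope at least $\kappa/\beta_*$.
\qed

\end{document}
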